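\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{nonexample}[theorem]{Non-Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\ttO}{\mathtt{O}}
\newcommand{\ttQ}{\mathtt{Q}}
\newcommand{\ttV}{\mathtt{V}}
\newcommand{\ttJ}{\mathtt{J}}
\newcommand{\ttT}{\mathtt{T}}
\newcommand{\Free}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\od}{\odot}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Br}{Br}

\title{Koszul duality without blow-up:\\
Bar and cobar constructions over arbitrary operadic categories}
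\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the homotopy theories of connected weight-graded operads and
cooperads are equivalent, over every operadic category and every field. Neither
the blow-up axiom, nor factorization into elementary morphisms, nor invertibility
of quasibijections is assumed. The duality applies in particular to operads over
Batanin's $k$-trees. For these we also find the analog of the
Ginzburg--Kapranov tree complex.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $P$ be a classical operad over a field $\kk$, with $P(0)=0$ and $P(1)=\kk$.
Its bar construction is the \emph{tree complex}
\begin{equation}\label{classical}
\bigoplus_{t}\ \bigotimes_{v\in t}\ {\uparrow}P(v),
\end{equation}
where $t$ runs over rooted trees and each vertex $v$ carries a suspended
component of $P$. The differential contracts one edge at a time~\cite{GK}. This
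complex is a cooperad, its homology gives the generators of the minimal model of
$P$ in characteristic zero, and the cobar construction recovers $P$ from it up to
homotopy. These facts are what we mean by Koszul duality. The theory of
quadratic Koszul operads rests on them.

Operadic categories~\cite{duodel} replace finite sets, as the arities of
operations, by the objects of any category whose morphisms have fibers. Batanin
and Markl~\cite{env,kodu} developed Koszul duality for operadic categories that
satisfy five additional axioms; see~\cite{KW} for the parallel theory of Feynman
categories. The bar construction is also one of the motivations for the
order-free operadic categories of~\cite{cloven}. The central additional axiom is
the \emph{blow-up axiom}. Roughly speaking, it says that arbitrary morphisms out
of the fibers of $T\to R$ come from a unique factorization $T\to S\to R$. This is
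what allows one edge of a tree to be contracted independently of the others.

The axiom fails for Batanin's $k$-trees, the example from which operadic
categories arose. A $2$-tree is an order-preserving map of finite ordinals.
Consider
\begin{equation}\label{bad}
T=(\underline2\xrightarrow{\ \id\ }\underline2),\qquad
S=(\underline2\to\underline1),\qquad
F_i=(\underline1\xrightarrow{\ i\ }\underline2),\quad i=1,2 .
\end{equation}
There are two surjections $T\to S$. Each has the fibers $F_1$ and $F_2$, and
neither is a composite of \emph{elementary} morphisms, that is, of morphisms with
a single nontrivial fiber. Pimenov and Toledo~\cite{PT} recently singled out the
resulting lack of a tree complex as the obstacle to Koszul duality for
higher-categorical structures. As a first step they enlarged the category of
$2$-trees so that such factorizations exist.

We show that no enlargement is necessary. Without blow-up, the composition
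product $\od$ of collections has only a non-invertible associator
$(X\od Y)\od Z\to X\od(Y\od Z)$, as observed by Lack~\cite{Lack}. Iterated
products bracketed to the right are indexed by trees, and they describe free
operads. Iterated products bracketed to the left are indexed by chains of
morphisms, and they describe the bar construction. The duality uses the associator
only in the direction in which it exists.

\medskip\noindent
{\bf Terminology and notation.}
Operadic categories are small, unital and thin, i.e.\ as in~\cite{duodel}.
By~\cite{cloven}, the results carry over to the thick cloven unital ones. The
chosen local terminal objects are called \emph{trivial}. The ground field $\kk$ is
arbitrary. The base category $\ttV$ is either that of simplicial vector spaces or
that of non-negatively graded chain complexes, and we speak accordingly about
\emph{simplicial} or \emph{dg} operads. Koszul signs are suppressed. A morphism of
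operads is a \emph{weak equivalence} if all its components are homology
isomorphisms. An \emph{equivalence of homotopy theories} is a pair of functors
which preserve weak equivalences, and whose composites are joined to the
identities by zigzags of natural weak equivalences. It induces an equivalence of
the homotopy categories, and also of the $\infty$-categorical localizations.

\medskip\noindent
{\bf Results and novelties.}
Our main result is Theorem~\ref{main}. For every operadic category, the bar and
cobar constructions defined below form an equivalence between the homotopy
theories of connected weight-graded operads and cooperads. Weak equivalences of
cooperads are detected by the homology of an explicit chain complex. The grading
of operads can be dropped if the operadic category carries a superadditive weight.
The theorem thus covers all operads whose component at the terminal object is
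$\kk$, over the categories of surjections of $k$-trees, $k$-ordinals or vines.

Theorem~\ref{minimal} identifies the generators of minimal models with the
homology of the bar construction, and Corollary~\ref{koszul} turns this into a
criterion for Koszulity. Theorem~\ref{trees} provides the tree complex for
$k$-trees, for every $k$ and every connected operad. Its summands are indexed by
higher bracketings, and one term of its differential may contract several edges.

Two limitations should be stated. First, the dual of an operad is a cooperad in a
simplicial sense, and not the linear dual of another operad. Non-Example~\ref{naive}
shows that the na\"\i ve notion cannot work, already for the trees
in~\eqref{bad}. Second, our connectivity requires that weight zero contain only the
units. The constant operads over categories of graphs have the relabellings of
corollas in weight zero, so for them one should still use~\cite{kodu}.

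Several ingredients are adapted from earlier work. The recursive description of
free monoids and its homological use go back to~\cite{BJT} in the monoidal case;
for initial algebras in the skew case see~\cite{FS}. For classical operads, the bar
construction by chains was compared with~\eqref{classical} in~\cite{Fresse}, and a
homotopical bar-cobar duality was proved in~\cite{Ching}. Chains of morphisms with
their fibers appear in the unary bar resolution of~\cite{blob} and in the operadic
nerve of~\cite{BKW}. Our cooperads are a skew version of the templicial objects
of~\cite{LM}, dual to the cosimplicial monoids of~\cite{Bat98}. The cubes in the
cobar construction are those of Adams~\cite{Adams}, in the form used
in~\cite{DS,LM}; their relation to the Koszul duality of dg categories is
explained in~\cite{HL}. Higher bracketings are due to Bottman~\cite{Bottman} and
to Backman, Bottman and Poliakova~\cite{BBP}.

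\medskip\noindent
{\bf Plan of the paper.}
Sections~\ref{s:weights}--\ref{s:coop} introduce weights, free operads, cooperads
and the bar construction. Section~\ref{s:homology} treats the homology of
cooperads and Section~\ref{s:cobar} the cobar construction. The duality is proved
in Section~\ref{s:equiv}, for simplicial operads. Section~\ref{s:trees} is
devoted to minimal models and $k$-trees. The Appendix transfers the duality to dg
operads.

\medskip\noindent
{\bf Requirements.}
The reader should know the definitions of an operadic category and of its operads
from~\cite{duodel}. We use the Dold--Kan correspondence, the Eilenberg--Zilber
theorem and the two-sided bar construction of a monad without further comment.

\section{Weighted operadic categories}\label{s:weights}

Let $W\xrightarrow{e}T\xrightarrow{f}S\xrightarrow{g}R$ be morphisms of an
operadic category $\ttO$. For $r\in|R|$ there is an induced morphism
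$f_r:(gf)^{-1}(r)\to g^{-1}(r)$, functorial in $f$. We identify $|g^{-1}(r)|$ with
the subset $|g|^{-1}(r)$ of $|S|$. For $s$ in this subset,
\begin{equation}\label{fibers}
f_r^{-1}(s)=f^{-1}(s)\qquad\text{and}\qquad (e_r)_s=e_s .
\end{equation}
The fibers of identities are trivial. If $R$ is trivial, then $g^{-1}(1)=S$ and
$f_1=f$. A \emph{quasibijection} is a morphism all of whose fibers are trivial.

\begin{definition}
A \emph{weight} on $\ttO$ is a function $w$ from its objects to non-negative
integers which vanishes precisely on the trivial objects, and such that
\begin{equation}\label{weight}
w(T)\ \geq\ w(S)+\sum_{s\in|S|}w\big(f^{-1}(s)\big)
\end{equation}
for each $f:T\to S$. It is \emph{additive} if equality always holds. An operadic
category equipped with a weight is \emph{weighted}.
\end{definition}

\begin{lemma}\label{qb}
In a weighted operadic category, each morphism with a trivial source is an
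identity. A composite $gf$ is a quasibijection if and only if both $f$ and $g$ are.
\end{lemma}

\begin{proof}
If the source is trivial, so is the target by~\eqref{weight}, and the first claim
follows. If $gf$ is a quasibijection, then each $f_r$ has a trivial source, hence
it is the identity of a trivial object. The fibers of $g$ and $f$ are therefore
trivial. If $g$ is a quasibijection, then each $(gf)^{-1}(r)$ is the fiber of
$f_r$, thus a fiber of $f$. This gives the converse.
\end{proof}

\begin{example}
The function $w(T)=|T|-1$ is an additive weight on the categories of nonempty
finite ordinals, vines and $k$-ordinals~\cite{Bat07,env}, provided that we keep only
the morphisms which are surjective on cardinalities. The quasibijections of vines
form the braid groups. Those of $k$-ordinals are in general not invertible.
\end{example}

\begin{example}\label{ktrees}
Let $k\geq1$. The objects of $\ttT_k$ are plane rooted trees of height exactly $k$.
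The vertices of height $k$ are the \emph{tips}; there may be leaves of smaller
height as well. A morphism is a surjection of vertices which preserves heights
and parents, and weakly preserves the order of siblings. The cardinality of a tree
is its set of tips. The fiber over a tip is the preimage of the path joining it
to the root. So $\ttT_k$ is the operadic category of levelwise surjections of
Batanin's $k$-trees~\cite[\S1.1]{duodel} with at least one tip.

Let $v(T)$ be the number of vertices of $T$ minus $(k+1)$. Each fiber $F$ of
$T\to S$ satisfies $v(F)\leq v(T)-v(S)$. The cardinalities of the fibers add up to
$|T|$, and $|S|\leq|T|$. Therefore $w(T):=|T|\,v(T)$ is a weight.
\end{example}

\begin{example}\label{graded}
An arbitrary operadic category $\ttO$ determines a weighted one, $\ttO^{\rm wt}$.
Its objects are the pairs $(T,n)$ with $n\geq1$, and the pairs $(U,0)$ with $U$
trivial. A morphism $(T,n)\to(S,m)$ consists of $f:T\to S$ and numbers $n_s$,
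$s\in|S|$, such that $n=m+\sum n_s$ and each $(f^{-1}(s),n_s)$ is an object. These
objects are its fibers. The composite with $(g,\{m_r\})$ is $gf$ with the numbers
$m_r+\sum_{|g|(s)=r}n_s$. If such a number vanishes, then both the target and the
fiber of $f_r$ are trivial, so $(gf)^{-1}(r)$ is trivial as required. The axioms are
inherited from $\ttO$, and $w(T,n):=n$ is an additive weight.
\end{example}

\section{Operads}

A \emph{collection} is a family $X=\{X(T)\}_{T\in\ttO}$ of objects of $\ttV$. For
$f:T\to S$ we write $X(f):=\bigotimes_{s\in|S|}X(f^{-1}(s))$, and we put
\[
(X\od Y)(T):=\bigoplus_{f:T\to S}X(S)\ot Y(f).
\]
This product is additive and exact in $X$, but not in $Y$. Let $I$ be the
collection which equals $\kk$ on trivial objects and $0$ elsewhere. There are
natural maps
\[
\alpha:(X\od Y)\od Z\to X\od(Y\od Z),\qquad
\lambda:I\od X\xrightarrow{\ \cong\ }X,\qquad \rho:X\to X\od I .
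\]
The map $\alpha$ sends the summand indexed by $T\xrightarrow fS\xrightarrow gR$ to
the one indexed by $gf$ and $\{f_r\}$. The map $\rho$ is the inclusion of the
summand indexed by the identity. The axioms recalled in Section~\ref{s:weights}
translate to the pentagon equation for $\alpha$ and to
\[
\lambda\alpha=\lambda\od1,\qquad \alpha\rho=1\od\rho,\qquad
(1\od\lambda)\alpha(\rho\od1)=1,\qquad \lambda_I\rho_I=1 .
\]
This is the skew monoidal structure of~\cite{Lack}. An $\ttO$-operad is a
collection $P$ with maps $\mu:P\od P\to P$ and $\eta:I\to P$ such that
\begin{equation}\label{monoid}
\mu(\mu\od1)=\mu(1\od\mu)\alpha,\qquad \mu(\eta\od1)=\lambda,\qquad
\mu(1\od\eta)\rho=1 .
\end{equation}
We denote the components of $\mu$ by $\mu_f:P(S)\ot P(f)\to P(T)$. The functor
$-\od P$ is a monad, with multiplication $(1\od\mu)\alpha$ and unit
$(1\od\eta)\rho$. Its algebras are the \emph{right $P$-modules}.

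For a collection $X$, put $\Free^0:=0$ and $\Free^{h+1}:=I\oplus(X\od\Free^h)$. Let
$\Free(X)$ be the union of this increasing sequence, so that
\begin{equation}\label{free}
\Free(X)=I\oplus\big(X\od\Free(X)\big).
\end{equation}
Thus $\Free(X)$ is spanned by the units $1$ and by the expressions
$\langle x,g,\{a_r\}\rangle$, where $g:S\to R$, $x\in X(R)$ and
$a_r\in\Free(X)(g^{-1}(r))$. We view such an expression as a tree with the root
vertex $x$ and the branches~$a_r$.

\begin{proposition}\label{p:free}
Over any operadic category, $\Free(X)$ is the free operad on $X$. The second
summand of~\eqref{free} is the free right $\Free(X)$-module on $X$.
\end{proposition}

\begin{proof}
For $f:T\to S$ and $b\in\Free(X)(f)$, define recursively $\mu_f(1;b):=b$ if $S$ is
trivial, and
\begin{equation}\label{graft}
\mu_f\big(\langle x,g,\{a_r\}\rangle;b\big):=
\big\langle x,\,gf,\,\{\mu_{f_r}(a_r;b)\}\big\rangle .
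\end{equation}
Here $\mu_{f_r}$ uses the factors $b_s$ of $b$ with $|g|(s)=r$. We prove the
associativity $\mu_e(\mu_f(a;b);c)=\mu_{fe}(a;\{\mu_{e_s}(b_s;c)\})$ for
$a\in\Free^h$ by induction on $h$. For $a=1$ both sides equal $\mu_e(b;c)$. For
$a=\langle x,g,\{a_r\}\rangle$ both sides have the form
$\langle x,gfe,\dots\rangle$, and their $r$th branches are
\[
\mu_{e_r}\big(\mu_{f_r}(a_r;b);c\big)\qquad\text{and}\qquad
\mu_{f_re_r}\big(a_r;\{\mu_{e_s}(b_s;c)\}\big).
\]
These agree by induction and~\eqref{fibers}. The left unit axiom holds by
definition, and the right one by induction, since $\id_r=\id$.

Embed $X$ by $x\mapsto\langle x,\id,\{1\}\rangle$. By~\eqref{graft},
$\langle x,g,\{a_r\}\rangle=\mu_g(x;\{a_r\})$. A map $\varphi$ from $X$ to an operad
thus has at most one extension, given recursively by
$\varphi\langle x,g,\{a_r\}\rangle:=\mu_g(\varphi x;\{\varphi a_r\})$. This extension
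preserves~\eqref{graft}, by induction and the associativity of the target. The last
statement is a reformulation of~\eqref{graft}.
\end{proof}

\emph{From now on $\ttO$ is weighted}, unless we say otherwise. For a collection
$X$, let $\overline X$ be the collection which agrees with $X$ on nontrivial objects
and vanishes on trivial ones.

\begin{definition}
An operad $P$ is \emph{connected} if $\eta$ is an isomorphism on trivial objects.
It is \emph{quasi-free} if it has the form $\Free(X)$ with $X=\overline X$ in each
simplicial degree or, in the dg case, after forgetting the differential.
\end{definition}

By Lemma~\ref{qb}, quasi-free operads are connected, and the projection
$\eps:P\to I$ of a connected operad is a morphism of operads.

\begin{example}\label{wtoperads}
Let $\ttO$ be arbitrary. A connected $\ttO^{\rm wt}$-operad is the same as an
$\ttO$-operad $P=\bigoplus_{n\geq0}P^{(n)}$ with $P^{(0)}=I$ whose compositions add
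the superscripts. These are the \emph{connected weight-graded} $\ttO$-operads.

This includes algebras. Adjoin to each component $c$ of $\ttO$ a new initial
object $0_c$ of empty cardinality. Declare the $i$th fiber of $0_c\to T$ to be the
new object in the component of $\id_T^{-1}(i)$. An operad over the resulting
operadic category is an $\ttO$-operad $P$ together with a $P$-algebra
$\{P(0_c)\}$. The duality below therefore holds also for pairs formed by a connected
weight-graded operad and a positively graded algebra.
\end{example}

Let $\ttQ$ be the category of nontrivial objects and quasibijections. A
\emph{$\ttQ$-module} is a functor $M:\ttQ^{\rm op}\to\ttV$. The free $\ttQ$-module on
$\overline X$ is $\overline X\od I$. Each $\ttQ$-module $M$ gives the
\emph{square-zero operad} $I\oplus M$. Its operation $\mu_f$ is the unit isomorphism
if the target of $f$ is trivial, the action of $f$ if $f\in\ttQ$, and zero
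otherwise. The associativity follows from Lemma~\ref{qb}.

\section{Cooperads}\label{s:coop}

Let $\ttJ$ be the category of the ordinals $[n]=\{0,\dots,n\}$, $n\geq0$, and of
monotone maps which preserve both endpoints. A functor $C$ on $\ttJ^{\rm op}$ has
the inner faces $d_i:C_n\to C_{n-1}$, $0<i<n$, and all the degeneracies $s_j$ of a
simplicial object. Maps $\phi:[p]\to[p']$ and $\psi:[q]\to[q']$ of $\ttJ$ have the
concatenation $\phi|\psi:[p+q]\to[p'+q']$.

\begin{definition}
An \emph{$\ttO$-cooperad} is a functor $C$ from $\ttJ^{\rm op}$ to collections, with
$C_0=I$, equipped with maps $\delta=\delta_{p,q}:C_{p+q}\to C_p\od C_q$ that have the
following properties.
\begin{itemize}
\item[(i)] Naturality: $\delta\,(\phi|\psi)^*=(\phi^*\od\psi^*)\,\delta$.
\item[(ii)] Coassociativity:
$\alpha(\delta_{p,q}\od1)\delta_{p+q,r}=(1\od\delta_{q,r})\delta_{p,q+r}$.
\item[(iii)] Counitality: $\delta_{0,n}=\lambda^{-1}$ and $\delta_{n,0}=\rho$.
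\end{itemize}
It is \emph{connected} if the degeneracies $I\to C_n$ are isomorphisms on trivial
objects. Morphisms are natural transformations which commute with $\delta$ and are
the identity on $C_0$.
\end{definition}

The index $n$ plays the role of a homological degree, and $\delta_{p,q}$ that of a
component of the Alexander--Whitney coproduct. The maps $\delta_{p,q}$ are not
required to be equivalences in any sense.

The \emph{bar construction} of an operad $P$ is the cooperad $B(P)$ with
\begin{equation}\label{bar}
B_n(P)(T):=\bigoplus P(f^1)\ot\cdots\ot P(f^n),
\end{equation}
the sum over all chains $T=T_n\xrightarrow{f^n}\cdots\xrightarrow{f^1}T_0$ with $T_0$
trivial. The face $d_i$ omits $T_i$ and applies
\[
\textstyle\bigotimes_r\mu_{(f^{i+1})_r}:P(f^i)\ot P(f^{i+1})\longrightarrow P(f^if^{i+1}).
\]
The degeneracy $s_j$ inserts the identity of $T_j$ decorated by units. The map
$\delta_{p,q}$ lands in the summand indexed by $T\to T_p$. It keeps the chain
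$T_p\to\cdots\to T_0$, and replaces $T_n\to\cdots\to T_p$ by the family of the chains
of its fibers over $s\in|T_p|$. The functoriality on $\ttJ$ follows
from~\eqref{monoid}, and (i)--(iii) from the axioms in Section~\ref{s:weights}. If
$P$ is connected, so is $B(P)$.

We will also use the recursive form of this definition:
\begin{equation}\label{recursion}
B_{n+1}=B_n\od P,\qquad \delta_{p,q+1}=\alpha(\delta_{p,q}\od1),\qquad
(\phi|\id_{[1]})^*=\phi^*\od1 .
\end{equation}
The last inner face is $(1\od\mu)\alpha$ and the last degeneracy is $(1\od\eta)\rho$.
We identify $B_1(P)$ with $P$ by $\lambda$.

Let $C$ be a cooperad and $P$ an operad. The \emph{convolution} of maps of
collections $a:C_p\to P$ and $b:C_q\to P$ is
\[
a\cdot b:=\mu(a\od b)\delta_{p,q}:C_{p+q}\to P .
\]
The next lemma is the reason why the non-invertibility of $\alpha$ does no harm.

\begin{lemma}\label{convolution}
The convolution is associative, with the unit $\eta:C_0\to P$. Moreover
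$(a\phi^*)\cdot(b\psi^*)=(a\cdot b)(\phi|\psi)^*$.
\end{lemma}

\begin{proof}
By~\eqref{monoid}, the naturality of $\alpha$, and (ii),
\[
(a\cdot b)\cdot c=\mu(1\od\mu)\alpha\big((a\od b)\od c\big)(\delta\od1)\delta
=\mu(1\od\mu)\big(a\od(b\od c)\big)(1\od\delta)\delta=a\cdot(b\cdot c).
\]
The unit laws follow from~\eqref{monoid} and (iii), and the last equation from (i).
\end{proof}

\begin{lemma}\label{tobar}
Suppose that $a:C_1\to P$ satisfies $as_0=\eta$ and $ad_1=a\cdot a$. Then its
convolution powers satisfy $a^m\phi^*=a^n$ for each $\phi:[m]\to[n]$ in $\ttJ$, and
$a$ extends to a morphism of cooperads $C\to B(P)$.
\end{lemma}

\begin{proof}
The maps $[1]\to[0]$ and $[1]\to[2]$ generate $\ttJ$ under composition and
concatenation, so the first claim follows from Lemma~\ref{convolution}. Define
$a_n:C_n\to B_n(P)$ by $a_0:=1$ and $a_{n+1}:=(a_n\od a)\delta_{n,1}$. These maps
commute with $\delta_{p,0}=\rho$. If they commute with $\delta_{p,q}$, then
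by~\eqref{recursion} and~(ii),
\[
\delta_{p,q+1}\,a_{p+q+1}=\alpha\big((a_p\od a_q)\od a\big)(\delta_{p,q}\od1)\delta_{p+q,1}
=(a_p\od a_{q+1})\delta_{p,q+1}.
\]
If they commute with $\phi^*$, they commute with $(\phi|\id_{[1]})^*$ by (i). It
thus remains to check the last inner face and the last degeneracy:
\begin{align*}
(1\od\mu)\alpha\,a_{n+2}&=\big(a_n\od(a\cdot a)\big)\delta_{n,2}
=(a_n\od ad_1)\delta_{n,2}=a_{n+1}d_{n+1},\\
(1\od\eta)\rho\,a_n&=(a_n\od as_0)\delta_{n,0}=a_{n+1}s_n .\qedhere
\end{align*}
\end{proof}

\section{Homology}\label{s:homology}

\emph{In the rest of the paper all operads and cooperads are connected.} For a
cooperad $C$, let $\eps_n:C_n\to I$ be the projection to the trivial objects, and
consider the $\ttQ$-modules
\[
L_nC:=\overline C_n\od I .
\]
If all quasibijections are identities, then $L_nC$ is just $\overline C_n$. We
extend the action of $\ttJ$ on $L_\bullet C$ to a simplicial structure.

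A map of $\ttQ$-modules $\bar a:L_nC\to M$ is the same as a map of collections
$a:C_n\to I\oplus M$ which equals $\eps_n$ on trivial objects. A monotone map
$[m]\to[n]$ that sends the endpoints to $i$ and $j$ is given by some
$\phi:[m]\to[j-i]$ in $\ttJ$. We let it act by
\[
a\longmapsto\eps_i\cdot(a\phi^*)\cdot\eps_{n-j},
\]
with the convolution taken in the square-zero operad. By Lemma~\ref{convolution}
and the equation $\eps_p\cdot\eps_q=\eps_{p+q}$, this is a cosimplicial structure. It is
natural in $M$, so $L_\bullet C$ is a simplicial $\ttQ$-module by the Yoneda lemma.
Composites of two or more elements of $M$ vanish, therefore
\begin{equation}\label{linear}
\overline{a\cdot b}=\overline{a\cdot\eps_q}+\overline{\eps_p\cdot b}
=\bar a\circ{\it front}_p+\bar b\circ{\it back}_q ,
\end{equation}
where ${\it front}_p$ and ${\it back}_q$ are the faces of $[p+q]$ spanned by the
first $p+1$ and the last $q+1$ vertices.

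Let $D_n\subset C_n$ be the sum of the images of the degeneracies. We denote by
$LC$ the total complex of the normalization of $L_\bullet C$. Its $n$th column,
$n\geq1$, is the chain complex of $(C_n/D_n)\od I$.

\begin{definition}
The \emph{homology} $H_*(C)$ of a cooperad is the homology of $LC$. A morphism of
cooperads is a \emph{weak equivalence} if it induces an isomorphism on $H_*$.
\end{definition}

For $T$ nontrivial, $L_nB(P)(T)$ is the sum of the products in~\eqref{bar} over the
chains
\begin{equation}\label{qchain}
T\xrightarrow{\ q\ }T_n\xrightarrow{f^n}\cdots\xrightarrow{f^1}T_0,\qquad
q\in\ttQ,\quad T_0\text{ trivial}.
\end{equation}
The face $d_0$ vanishes unless $T_1$ is trivial, in which case it omits $T_0$. The
face $d_n$ vanishes unless $f^n$ is a quasibijection, in which case it composes
$f^n$ with $q$. The degenerate summands are those in which some $f^i$ is an identity.

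Define the \emph{indecomposables} $\Ind P$ as the cokernel of
$d_0-d_1+d_2:L_2B(P)\to L_1B(P)$. By~\eqref{linear}, a map $\bar a:L_1B(P)\to M$
factorizes through it if and only if $ad_1=a\cdot a$, that is, if and only if
$a:P\to I\oplus M$ is a morphism of operads. Hence $\Ind$ is left adjoint to
$M\mapsto I\oplus M$. In particular, $\Ind\Free(X)=X\od I$ for $X=\overline X$.

\begin{proposition}\label{quillen}
If $P$ is quasi-free, then the natural projection $LB(P)\to{\uparrow}\Ind P$ is a
homology isomorphism. Thus $H_n(B(P))\cong H_{n-1}(\Ind P)$.
\end{proposition}

\begin{proof}
The bicomplex lies in the first quadrant. We may therefore fix the simplicial degree
of $P$, or forget its differential, and assume that $P=\Free(X)$. We need to show
that the homology of $L_\bullet B(P)$ is concentrated in $\bullet=1$.

For a right $P$-module $N$, put $E_n(N):=\big((-\od P)^n(N)\big)\od I$. This is the
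two-sided bar construction of the monad $-\od P$, which acts on the functor
$-\od I$ through $\eps$. It is exact in $N$. For a free module $N=Y\od P$ it has an
extra degeneracy, so its homology is $Y\od I$ in degree $0$.
By~\eqref{qchain}, $L_\bullet B(P)=E_\bullet(I)$ on nontrivial objects.

Proposition~\ref{p:free} gives the exact sequence of right $P$-modules
\[
0\longrightarrow X\od P\longrightarrow I\od P\longrightarrow I\longrightarrow0 .
\]
Since $I\od I$ vanishes on nontrivial objects, the long exact sequence shows that
the homology of $L_\bullet B(P)$ is $X\od I$ in degree $1$.
\end{proof}

\begin{proposition}\label{whitehead}
A morphism $\varphi$ of operads is a weak equivalence if and only if $B(\varphi)$ is.
\end{proposition}

\begin{proof}
The `only if' part follows from the K\"unneth formula. For the converse, fix $T$ of
weight $m\geq1$ and assume that $\varphi$ is a homology isomorphism at all objects
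of smaller weight.

In a nondegenerate chain~\eqref{qchain}, the fiber $T_1$ of $f^1$ is nontrivial.
By~\eqref{weight}, the weights of all fibers of $f^1,\dots,f^n$ add up to at most
$m$. So either all these fibers have weights less than $m$, or $w(T_1)=m$ and
$f^2,\dots,f^n$ are quasibijections. The chains of the second kind span a subcomplex
$L'$ of $LB(P)(T)$. It is the suspension of the normalized bar resolution of $P$,
viewed as a module over the full subcategory of $\ttQ$ of objects of weight $m$ and
evaluated at $T$. Hence $H_n(L')\cong H_{n-1}(P(T))$, naturally in $P$.

By the inductive assumption and the K\"unneth formula, $\varphi$ induces a homology
isomorphism on $LB(P)(T)/L'$. It does so on $LB(P)(T)$ by hypothesis, thus also on
$L'$ and on $P(T)$.
\end{proof}

\begin{nonexample}\label{naive}
One might try to define a dg cooperad by reversing the arrows in the definition of a
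dg operad. Let $\ttO$ be the full subcategory of $\ttT_2$ formed by the trivial
object and the four trees in~\eqref{bad}, and let $f,f':T\to S$ be the two
surjections. Take $P=\kk$ in degree $0$ at every object, with $(\mu_f,\mu_{f'})$ equal
to $(1,0)$, $(0,1)$ or $(1,1)$. No two of these three operads are weakly equivalent.
For each of them, $H_*(B(P))$ is $\kk$ in degree $1$ at $S$, $F_1$ and $F_2$, and $\kk$
in degree $2$ at $T$.

A connected na\"\i ve cooperad consists of four complexes and two chain maps
$C(T)\to C(S)\ot C(F_1)\ot C(F_2)$. Suppose that it has the above homology. Project
the three complexes on the right to their homology, and restrict to a copy of the
homology of $C(T)$. Both maps then vanish for degree reasons. All such na\"\i ve
cooperads are therefore weakly equivalent, so they cannot distinguish our three
operads.
\end{nonexample}

\section{The cobar construction}\label{s:cobar}

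In this and the next section $\ttV$ is the category of simplicial vector spaces. All
formulas are to be read in each simplicial degree separately. In each degree, the
simplicial interval $\Delta^1$ is a linearly ordered set with the least element $0$
and the greatest element $1$. The maximum $\vee$ and the minimum $\wedge$ are
simplicial maps. Put
\[
K^n:=\big\{(t_0,\dots,t_n)\in(\Delta^1)^{n+1}\ \big|\ t_0=t_n=1\big\}.
\]
So $K^0$ is a point and, for $n\geq1$, $K^n$ is a cube of dimension $n-1$. Its
boundary $\partial K^n$ consists of those $t$ for which some $t_i$, $0<i<n$, equals
$0$ or $1$. A map $\phi$ of $\ttJ$ acts by
\[
(\phi_*t)_j:=\max\{t_i\mid\phi(i)=j\},\qquad\max\emptyset:=0 .
\]
Points $t'\in K^p$ and $t''\in K^q$ have the concatenation $t'|t''\in K^{p+q}$, whose
$p$th coordinate is $1$.

\begin{definition}
A \emph{twisting morphism} from a cooperad $C$ to an operad $P$ is a family of
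simplicial maps $\kk K^n\ot C_n\to P$, written as $\tau(t):C_n\to P$ for $t\in K^n$,
such that $\tau=\eta$ on $C_0$ and
\begin{equation}\label{twisting}
\tau(\phi_*t)=\tau(t)\phi^*,\qquad\tau(t'|t'')=\tau(t')\cdot\tau(t'').
\end{equation}
The \emph{cobar construction} $\Omega(C)$ is the operad generated by the collections
$\kk K^n\ot C_n$ subject to these relations. It receives the universal twisting
morphism.
\end{definition}

\begin{proposition}\label{cells}
The operad $\Omega(C)$ is quasi-free. The $\ttQ$-module $\Ind\Omega(C)$ is filtered by
the submodules generated by the images of $\kk K^m\ot\overline C_m$, $m\leq n$, and the
successive quotients are
\begin{equation}\label{quotients}
(\kk K^n/\kk\partial K^n)\ot\big((C_n/D_n)\od I\big),\qquad n\geq1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Omega^{(n)}$ be the operad defined by those generators and relations which
involve only $C_0,\dots,C_n$. Then $\Omega^{(0)}=I$, and $\Omega(C)$ is the colimit of
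the $\Omega^{(n)}$. Suppose that $\tau$ is given on $C_0,\dots,C_{n-1}$. Each map of
$\ttJ$ is a surjection followed by an injection. An extension to $C_n$ is thus
subject exactly to the following conditions, for $t\in K^n$.
\begin{itemize}
\item[(a)] If $t_i=0$ and $t'$ is obtained by omitting $t_i$, then $\tau(t)=\tau(t')d_i$.
\item[(b)] If $t_i=1$, $0<i<n$, and $t=t'|t''$ is the splitting at $i$, then
$\tau(t)=\tau(t')\cdot\tau(t'')$.
\item[(c)] $\tau(t)s_j=\tau(\sigma^j_*t)$, where $\sigma^j:[n]\to[n-1]$, $0\leq j<n$, are
the surjections.
\end{itemize}
We claim that these prescriptions are consistent. Two instances of (a) agree by the
first equation of~\eqref{twisting} in lower levels. Two instances of (b) agree by
the associativity of the convolution. An instance of (a) agrees with an instance
of (b) by the last part of Lemma~\ref{convolution}. So (a) and (b) define $\tau(t)$
for $t\in\partial K^n$.

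This $\tau(t)$ satisfies (c). Indeed, in case (a) we have $t=\phi_*t'$ for an
injection $\phi$, and
\[
\tau(t)s_j=\tau(t')(\sigma^j\phi)^*=\tau(\sigma^j_*t).
\]
In case (b), $\sigma^j$ has the form $\sigma|\id$ or $\id|\sigma$. For instance, in the
first case
\[
\tau(t)s_j=\tau(\sigma_*t')\cdot\tau(t'')=\tau(\sigma^j_*t).
\]

Next, in a simplicial vector space, maps $g_j$ defined in level $n-1$ and satisfying
$g_{j+1}s_i=g_is_j$ for $i\leq j$ glue to a unique map $g$ on the degenerate part of
level $n$, with $gs_j=g_j$. This follows from the Dold--Kan decomposition. The same
is true for $C_\bullet(T)$. It is constant if $T$ is trivial, and otherwise it is a
direct summand of $L_\bullet C(T)$ as a functor on $\ttJ^{\rm op}$. The maps
$g_j=\tau(\sigma^j_*t)$ satisfy the above equations, so (c) defines $\tau(t)$ on $D_n$
for every $t$.

The three conditions therefore define a simplicial map to $\Omega^{(n-1)}$ from
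\[
A_n:=\kk\partial K^n\ot C_n+\kk K^n\ot D_n\ \subset\ \kk K^n\ot C_n ,
\]
and $\Omega^{(n)}$ is the pushout of
$\Omega^{(n-1)}\leftarrow\Free(A_n)\to\Free(\kk K^n\ot C_n)$. In each simplicial degree,
this pushout freely adjoins a complement of $A_n$. The complement vanishes on
trivial objects, since there $D_n=C_n$. Both statements now follow from
$\Ind\Free(X)=X\od I$.
\end{proof}

\begin{proposition}\label{adams}
There is a natural homology isomorphism $\theta$ from ${\downarrow}LC$ to the
normalized chains of $\Ind\Omega(C)$. On the first column it is induced by
$\tau:C_1\to\Omega(C)$.
\end{proposition}

\begin{proof}
Composing $\tau$ with $\Omega(C)\to I\oplus\Ind\Omega(C)$, we get maps
$\bar\tau:\kk K^n\ot L_nC\to\Ind\Omega(C)$. Let $\times$ denote the shuffle product.
Let $\kappa_n$ be the fundamental chain of $K^n$, the shuffle product of $n-1$ copies
of the fundamental chain of $\Delta^1$. For a normalized chain $x$ of $L_nC$ put
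$\theta(x):=\bar\tau(\kappa_n\times x)$.

Since $K^{n-1}$ has no nondegenerate $(n-1)$-simplices for $n\geq2$, we have
$\sigma^j_*\kappa_n=0$. As also $L_0C=0$, the map $\theta$ vanishes on the images of
the degeneracies $s_j$. Further,
\[
\partial\kappa_n=\sum_{0<i<n}(-1)^i\big(\kappa_n|_{t_i=0}-\kappa_n|_{t_i=1}\big).
\]
The face $t_i=0$ contributes $(-1)^i\theta(d_ix)$ to $\partial\theta(x)$. The face
$t_i=1$ is $K^i\times K^{n-i}$. By~\eqref{linear}, $\bar\tau$ is there the sum of two
maps, each of which factorizes through the projection to one of the two cubes. Such
a projection annihilates $\kappa_i\times\kappa_{n-i}$ unless the other cube is a
point. What remains is $\theta(d_0x)$ for $i=1$ and $(-1)^n\theta(d_nx)$ for $i=n-1$.
Thus
\[
\partial\theta(x)=\sum_{i=0}^n(-1)^i\theta(d_ix)+(-1)^{n-1}\theta(\partial x),
\]
so $\theta$ is a chain map. It sends the filtration by columns to the filtration of
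Proposition~\ref{cells}. The homology of $(K^n,\partial K^n)$ is spanned by
$\kappa_n$. By the Eilenberg--Zilber theorem, $\theta$ therefore induces a homology
isomorphism from the $n$th column to~\eqref{quotients}. Both filtrations are
exhaustive and bounded below, which finishes the proof.
\end{proof}

\section{The equivalences}\label{s:equiv}

We are ready for the main result of this article.

\begin{theorem}\label{main}
Let $\ttO$ be a weighted operadic category. The functors $B$ and $\Omega$ between
connected simplicial $\ttO$-operads and connected simplicial $\ttO$-cooperads
preserve and reflect weak equivalences. There are natural weak equivalences
\[
\Omega B(P)\longrightarrow P\qquad\text{and}\qquad
C\longleftarrow C'\longrightarrow B\Omega(C),
\]
the first of which is a quasi-free resolution of $P$. So $B$ and $\Omega$ form an
equivalence of homotopy theories.

In particular, for an arbitrary operadic category $\ttO$, the homotopy theory of
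connected weight-graded $\ttO$-operads is equivalent to that of connected
weight-graded $\ttO$-cooperads, i.e.\ of connected $\ttO^{\rm wt}$-cooperads.
\end{theorem}

The second part follows from the first one by Examples~\ref{graded}
and~\ref{wtoperads}. By Proposition~\ref{doldkan} of the Appendix, the homotopy
theory of connected dg operads is equivalent to the above ones as well.

The functor $B$ preserves and reflects weak equivalences by
Proposition~\ref{whitehead}. Propositions~\ref{quillen}, \ref{cells} and~\ref{adams}
give natural isomorphisms
\[
H_n(B\Omega(C))\cong H_{n-1}(\Ind\Omega(C))\cong H_n(C),
\]
so the same is true for $\Omega$. The rest of this section constructs the natural
weak equivalences.

\medskip\noindent
{\bf The counit.}
Lemma~\ref{tobar} applies to the identity $a:B_1(P)\to P$. The formula
$\tau(t):=a^n$, $t\in K^n$, thus defines a twisting morphism. Let
$c_P:\Omega B(P)\to P$ be the corresponding morphism of operads.

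\begin{proposition}\label{counit}
The morphism $c_P$ is a weak equivalence.
\end{proposition}

\begin{proof}
Assume first that $P=\Free(X)$, with $X$ simplicially constant. The composite
$X\subset B_1(P)\xrightarrow{\tau}\Omega B(P)$ extends to a section $j$ of $c_P$. The
map $\Ind j$ is the restriction of $\theta$ to $X\od I\subset L_1B(P)$. It is a
homology isomorphism by Propositions~\ref{quillen} and~\ref{adams}. Both operads are
quasi-free, so $j$ is a weak equivalence by Propositions~\ref{quillen}
and~\ref{whitehead}. Hence so is $c_P$.

Assume next that $P$ is quasi-free, and let $P_m$ be its part of simplicial degree
$m$. The presentation of $\Omega B(P)$ in degree $m$ involves only $P_m$ and the
$m$-simplices of the cubes. Therefore $c_P$ is the diagonal of the bisimplicial map
$[m]\mapsto c_{P_m}$, and it is a weak equivalence by the first step.

A general $P$ receives a weak equivalence from a quasi-free operad, namely from the
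diagonal of its resolution by the comonad $P\mapsto\Free(\overline P)$. Since
$\Omega B$ preserves weak equivalences, the proposition follows.
\end{proof}

\noindent
{\bf The unit.}
Consider the pairs $(\phi,t)$ formed by a map $\phi:[n]\to[m]$ of $\ttJ$ and a point
$t\in K^m$ such that $t_{\phi(i)}=1$ for all $i$. Let $C'_n$ be the universal
collection which receives a map $\iota(\phi,t):C_m\to C'_n$ for each such pair, with
\begin{equation}\label{coend}
\iota(\psi\phi,\psi_*t)=\iota(\phi,t)\psi^*\qquad\text{for }\psi:[m]\to[m']\text{ in }\ttJ .
\end{equation}
A map $\chi$ of $\ttJ$ acts by $\chi^*\iota(\phi,t):=\iota(\phi\chi,t)$. If $n=p+q$, we
split $\phi=\phi'|\phi''$ at $p$ and $t=t'|t''$ at $\phi(p)$, and put
\[
\delta_{p,q}\,\iota(\phi,t):=
\big(\iota(\phi',t')\od\iota(\phi'',t'')\big)\,\delta_{\phi(p),m-\phi(p)} .
\]
This respects~\eqref{coend}, as one sees by splitting $\psi$ at $\phi(p)$ and using
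the naturality of $\delta$. For $n=0$ there is only one pair, with $m=0$, so
$C'_0=I$. The axioms of a cooperad are inherited from $C$. On a trivial object, $C$
is constant and~\eqref{coend} with $\psi:[m]\to[0]$ identifies all the maps $\iota$.
Thus $C'$ is a connected cooperad.

The formula $\pi\iota(\phi,t):=\phi^*$ defines a morphism of cooperads $\pi:C'\to C$.
The formula $a\,\iota(\phi,t):=\tau(t)$ defines a map $a:C'_1\to\Omega(C)$.
By~\eqref{twisting}, its powers are given by $a^n\iota(\phi,t)=\tau(t)$ for all $n$.
So $a$ satisfies the assumptions of Lemma~\ref{tobar}, and it extends to a morphism
$u:C'\to B\Omega(C)$.

\begin{proposition}
The morphisms $\pi$ and $u$ are weak equivalences.
\end{proposition}

\begin{proof}
For $v\in\Delta^1$ write $t\wedge v$ for the coordinatewise minimum. The operations
$\psi_*$, extended to arbitrary tuples by the same formula, commute with $\vee$ and
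with $-\wedge v$. Let $\mathbf 1=(1,\dots,1)\in K^n$. The formula
\[
h^v\iota(\phi,t):=\iota\big(\phi,\ \phi_*\mathbf1\vee(t\wedge v)\big)
\]
therefore respects~\eqref{coend}, and it defines a simplicial homotopy on $C'_n$. We
have $h^1=1$ and, by~\eqref{coend}, $h^0=\iota(\id,\mathbf1)\,\pi$. Since also
$\pi\,\iota(\id,\mathbf 1)=1$, each $\pi:C'_n\to C_n$ is a homotopy equivalence. Hence
$\pi$ is a weak equivalence.

For $v\in\Delta^1$ and $s\in K^n$, define $\tau^v(s):C'_n\to\Omega(C)$ by
\[
\tau^v(s)\,\iota(\phi,t):=\tau\big(\phi_*s\vee(t\wedge v)\big).
\]
This again respects~\eqref{coend}, and clearly $\tau^v(\chi_*s)=\tau^v(s)\chi^*$. For
$s=s'|s''$ we have
\[
\phi_*s\vee(t\wedge v)=
\big(\phi'_*s'\vee(t'\wedge v)\big)\ \big|\ \big(\phi''_*s''\vee(t''\wedge v)\big),
\]
so $\tau^v(s)=\tau^v(s')\cdot\tau^v(s'')$. In each simplicial degree and for each $v$ we
thus get a morphism $\Omega(C')\to\Omega(C)$. Together these morphisms form a
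simplicial homotopy.

For $v=0$ the right hand side is $\tau(s)\phi^*$, which gives $\Omega(\pi)$. For $v=1$
it is $\tau(t)$, because $\phi_*s\leq t$. So $\tau^1(s)=a^n$, which gives
$c_{\Omega(C)}\Omega(u)$. We know that $\Omega(\pi)$ and $c_{\Omega(C)}$ are weak
equivalences. Hence $\Omega(u)$ is a weak equivalence, and so is $u$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Minimal models, $k$-trees, \&c}\label{s:trees}

In this section we work with dg operads. We call $\ttO$ \emph{finite} if each object
is the source of only finitely many chains of non-identity morphisms. A composite of
non-identity morphisms is then never an identity. The categories $\ttT_k$ and the
categories of surjections of $k$-ordinals are finite.

For $\ttO$ finite and $T$ nontrivial, let $\Ch(P)(T)$ be the quotient of $LB(P)(T)$
by the summands~\eqref{qchain} with $q\neq\id$. Thus
\[
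\Ch(P)(T)=\bigoplus{\uparrow}^n\big(P(f^1)\ot\cdots\ot P(f^n)\big),
\]
the sum over the chains of non-identity morphisms from $T$ to a trivial object. Its
differential is the internal one plus $\sum_{0<i<n}(-1)^id_i$.

A quasi-free operad $(\Free(X),\partial)$ is \emph{minimal} if $\partial:X\to\Free(X)$
has no component in $X$. A \emph{minimal model} of $P$ is a minimal operad with a weak
equivalence to $P$.

\begin{theorem}\label{minimal}
Each connected dg operad $P$ over a finite weighted operadic category has a minimal
model. The generators $X$ of any minimal model satisfy
\[
X_{n-1}(T)\cong H_n\big(\Ch(P)(T)\big).
\]
\end{theorem}

\begin{proof}
Order the objects lexicographically, first by the weight and then by the length of
the longest chain of non-identity morphisms which starts from them. Consider a tree in
$\Free(X)(T)$ other than a generator. Either all its vertices have smaller weight
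than $T$, or it has a single vertex, whose type is the target of a non-identity
quasibijection from $T$. In both cases it involves only objects which precede $T$.

Suppose that the generators at the preceding objects are constructed. They generate a
dg operad $M$ with a morphism to $P$. Take for $X(T)$ the homology of the cone of
$M(T)\to P(T)$, and use the two components of representing cycles to define the
differential and the map to $P$. Then $M(T)\oplus X(T)\to P(T)$ is a homology
isomorphism, and the later generators do not change this component. This produces a
minimal model.

For any minimal model $M=(\Free(X),\partial)$, Proposition~\ref{quillen} provides a
homology isomorphism $LB(M)\to{\uparrow}(X\od I)$. Both sides are bounded below
complexes of projective $\ttQ$-modules, so it is a homotopy equivalence. It remains
one after we factor out the images of the non-identity quasibijections. We obtain
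$\Ch(M)\simeq{\uparrow}X$, with the zero differential on the right. Finally,
$\Ch(M)\simeq\Ch(P)$ by the K\"unneth formula.
\end{proof}

Suppose that $w$ is additive and $P$ is concentrated in degree $0$. Call $P$
\emph{Koszul} if it has a quasi-free resolution whose generators $X(T)$ have degree
$w(T)-1$. A tree with $j$ vertices then has degree $w(T)-j$, so the resolution is
minimal and its differential is quadratic, as in the classical case.
Theorem~\ref{minimal} has the following consequence, which extends the poset criterion
of~\cite{Vallette} to categories without blow-up.

\begin{corollary}\label{koszul}
The operad $P$ is Koszul if and only if $H_n(\Ch(P)(T))=0$ for all $n\neq w(T)$. For
the constant operad, $H_n(\Ch(P)(T))$ is the reduced homology, in degree $n-2$, of the
category of non-identity morphisms from $T$ to nontrivial objects.
\end{corollary}

\begin{example}
Let $G$ be a finite group. Take as objects the pairs $(H,N)$ of subgroups of $G$ with
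$N$ normal in $H$, all of cardinality one. There is one morphism $(H,N)\to(H,N')$
whenever $N\subset N'$, and its fiber is $(N',N)$. The composition length of $H/N$ is
an additive weight. Blow-up fails in general, because normality is not transitive.

The constant operad is nevertheless Koszul. The category in Corollary~\ref{koszul} is
the proper part of the modular lattice of normal subgroups of $H/N$. It is
contractible if this lattice is not complemented, and otherwise its reduced homology
lies in the degree equal to the length of the lattice minus two~\cite{Bjorner}. In
the second case $H/N$ is a product of simple groups, so this length is the weight.
\end{example}

\noindent
{\bf Bracketings.}
We now turn to $\ttT_k$ and fix a nontrivial tree $T$. Morphisms of $\ttT_k$ are
surjective, and the bijective ones are identities. The morphisms $q$ with the source
$T$, which we call \emph{quotients}, thus form a finite poset in which $q\leq q'$ if
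$q'$ factorizes through $q$. We call a chain in this poset \emph{full} if it contains
the least and the greatest element. The summands of $\Ch(P)(T)$ are indexed by the full
chains $c$, and we denote their coefficients by $P(c)$.

Let $v$ be a vertex of $T$ of height $j$, and let $v_0,\dots,v_j=v$ be the path from
the root. For a quotient $q$, put $V_i:=q^{-1}(q(v_i))$, and let $W_i$ be the preimage of
the set of left siblings of $q(v_i)$. The sequence
\[
b_q(v):=\big((V_0,W_0),\dots,(V_j,W_j)\big)
\]
is a \emph{bracket} of height $j$. Its \emph{top} is $V_j$, and its \emph{support} is the
subtree $\bigcup V_i$. Its \emph{base} is obtained by deleting the last pair. Let
$\Br(q)$ be the set of all brackets of $q$. A \emph{bracketing} of $T$ is a set of the
form
\[
\beta(c):=\bigcup_{q\in c}\Br(q),\qquad c\text{ a full chain}.
\]
This definition is modelled on the $k$-bracketings of~\cite{Bottman,BBP}, with the sets
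$W_i$ in place of the partial orders used there. The $k$-bracketings form the
categorical $k$-associahedra, which were realized as convex polytopes in~\cite{BBP2}.
We will not rely on these results.

Let $\beta=\beta(c)$. The set $\beta_v:=\{b_q(v)\mid q\in c\}$ consists of all brackets of
$\beta$ whose top contains $v$. If $b_q(v)$ and $b_{q'}(v)$ have the same support for some
$q\leq q'$, then they are equal, because morphisms preserve the order of siblings.
So $\beta_v$ is linearly ordered by the inclusion of supports. If $p$ is the parent of
$v$, taking the base is a monotone surjection $\beta_v\to\beta_p$.

Let $Z(\beta)$ be the set of functions $\ell:\beta\to\mathbb R_{\geq0}$ which equal $1$ on
the bracket of height $0$ and satisfy
\begin{equation}\label{flow}
\sum_{b\in\beta_v\text{ with base }a}\ell(b)=\ell(a)
\end{equation}
for each vertex $v$ with a parent $p$, and each $a\in\beta_p$. It is a convex polytope; let
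$d(\beta)$ be its dimension. It contains the characteristic function $e_q$ of $\Br(q)$
whenever $\Br(q)\subset\beta$. The following lemma is a version of a triangulation of
metric bracketings from~\cite{BBP}.

\begin{lemma}\label{triangulation}
The simplices spanned by $\{e_q\}_{q\in c'}$, where $c'$ runs over the chains of
quotients whose brackets all belong to $\beta$, triangulate $Z(\beta)$. The simplices not
contained in the boundary correspond to the full chains with $\beta(c')=\beta$. If
$\beta'\subsetneq\beta$ is a bracketing, then $Z(\beta')$ is a proper face of $Z(\beta)$.
\end{lemma}

\begin{proof}
Let $\ell\in Z(\beta)$. By~\eqref{flow}, the values of $\ell$ on each $\beta_v$ add up to
$1$. Divide $[0,1)$ into consecutive half-open intervals of lengths $\ell(b)$,
$b\in\beta_v$, taken in increasing order. For $x\in[0,1)$ let $b_x(v)$ be the bracket
whose interval contains $x$. The interval of $b$ is determined by $b$ and the brackets
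above it, so it is the same for all $v$ in the top of $b$. By~\eqref{flow}, the base of
$b_x(v)$ is $b_x(p)$. For fixed $x$, the tops of the brackets $b_x(v)$ therefore partition
the vertices of $T$ compatibly with parents.

For $a\in\beta$, let $q_a$ be the least element of $c$ which has the bracket $a$. It
defines a total preorder $\leq_a$ on the children of the vertices in the top of $a$.
The top of any bracket of $\beta$ with base $a$ is an interval of this preorder, and
its last set $W_j$ is the part to the left of this interval. This orders the sibling
classes of our partition, and we obtain a quotient $q_x$ with $b_{q_x}(v)=b_x(v)$.

If $a\leq a'$ in $\beta_p$, then $q_a\leq q_{a'}$, so $\leq_a$ implies $\leq_{a'}$. Hence
$q_x\leq q_{x'}$ for $x\leq x'$, and $\ell=\int_0^1e_{q_x}\,dx$ is a convex combination along a
chain. Conversely, if $\ell$ is given as such a combination with positive coefficients, the
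above procedure returns its terms and coefficients. The expression is thus unique,
which proves the first claim.

The polytope $Z(\beta)$ is the intersection of an affine space with an orthant, and it
contains a strictly positive function, namely the barycenter of $c$. Its relative
interior therefore consists of the strictly positive functions. A simplex $c'$ meets it
exactly when all brackets of $\beta$ occur in $c'$. Such a chain is full: its least
element has only paths as supports, and its greatest element has the support $T$.
Finally, $Z(\beta')$ is the face on which $\ell$ vanishes outside $\beta'$.
\end{proof}

\noindent
{\bf The tree complex.}
Call a bracket $b\in\beta$ a \emph{node} if it has height $k$ and its support is not a
path. In a full chain $c$ with $\beta(c)=\beta$ there are unique consecutive elements
$q<q'$ with $b\in\Br(q')\setminus\Br(q)$. Let $F_b$ be the image of the support of $b$
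under $q$. The trees $F_b$ are precisely the nontrivial fibers of the morphisms between
the consecutive quotients in $c$.

\begin{lemma}\label{coefficients}
The tree $F_b$ depends only on $b$ and $\beta$. Hence, for $\beta(c)=\beta$,
\[
P(c)=P(\beta):=\bigotimes_{b\text{ a node of }\beta}P(F_b).
\]
A face map $P(c)\to P(c\setminus\{q\})$ which does not change the bracketing is the
identity of $P(\beta)$.
\end{lemma}

\begin{proof}
The tree $F_b$ is determined by the brackets $b_q(v)$ with $v$ in the support of $b$. If
$v$ has height $j$, then $b_q(v)$ is the truncation $b^{(j)}$ of $b$ to height $j$ when
$b^{(j)}\in\Br(q)$, and the predecessor of $b^{(j)}$ in $\beta_v$ otherwise. For a tip the
second case occurs, so its bracket is determined by $\beta$. The truncations of this
bracket tell us which of the two cases occurs at each of the other heights.

Let $q^-<q<q^+$ be consecutive in $c$, and suppose that $\beta(c\setminus\{q\})=\beta$.
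The face map is the product, over the brackets $b\in\Br(q^+)$ of height $k$, of the
operations $\mu$ associated with the morphisms $q^-(b)\to q(b)$ between the images of the
support of $b$. If $b\in\Br(q)$, the target of this morphism is trivial. If not, both its
source and its target equal $F_b$ by the first part, so the morphism is an identity.
In either case $\mu$ is a unit isomorphism.
\end{proof}

\begin{theorem}\label{trees}
Let $P$ be a connected dg operad over $\ttT_k$ and $T$ a nontrivial $k$-tree. Then
$\Ch(P)(T)$ has a natural subcomplex
\begin{equation}\label{treecomplex}
\bigoplus_{\beta}\ {\uparrow}^{d(\beta)}\bigotimes_{b\text{ a node of }\beta}P(F_b),
\end{equation}
the sum over all bracketings of $T$, whose inclusion is a homology isomorphism. Apart
from the internal part, its differential has one component $P(\beta)\to P(\beta')$ for each
pair $\beta'\subset\beta$ with $d(\beta')=d(\beta)-1$, given up to a sign by the composition in
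$P$. The homology of~\eqref{treecomplex} is the suspension of the space of generators of
the minimal model of $P$ at $T$.
\end{theorem}

\begin{proof}
Write $\sum_{0<i<n}(-1)^id_i=\partial_0+\partial_1$, where $\partial_0$ preserves the bracketing and
$\partial_1$ makes it strictly smaller. By Lemmas~\ref{triangulation}
and~\ref{coefficients}, the summands with the bracketing $\beta$ form, under $\partial_0$, the
complex
\[
C_*\big(Z(\beta),\partial Z(\beta)\big)\ot P(\beta)
\]
of relative simplicial chains. Orient each $Z(\beta)$ and let $[Z(\beta)]$ be its
fundamental chain. It spans the relative cycles of degree $d(\beta)$, and also the
relative homology. We take for~\eqref{treecomplex} the sum of the spaces
$[Z(\beta)]\ot P(\beta)$. It is stable under the internal differential.

Let $y\in[Z(\beta)]\ot P(\beta)$, so that $\partial_0y=0$. The element $\partial_1y$ is supported on
simplices of dimension $d(\beta)-1$ whose bracketings $\beta'$ are smaller than $\beta$. By
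Lemma~\ref{triangulation}, $d(\beta')=d(\beta)-1$. In the equation
$\partial_0\partial_1y=-\partial_1\partial_1y$, the left side is supported on bracketings of this dimension and the
right side on bracketings of smaller dimension. Both sides thus vanish, and $\partial_1y$
belongs to the sum of the spaces $[Z(\beta')]\ot P(\beta')$. So~\eqref{treecomplex} is a
subcomplex.

A top-dimensional simplex of the facet $Z(\beta')$ is a face of exactly one
top-dimensional simplex of $Z(\beta)$. The component $P(\beta)\to P(\beta')$ is therefore a
single face map, up to a sign. Filter both complexes by the cardinality of $\beta$. The
filtration is finite, and the inclusion is a homology isomorphism on its quotients,
hence a homology isomorphism. The last statement follows from Theorem~\ref{minimal}.
\end{proof}

\begin{example}
For $k=1$, bracketings are planar rooted trees, nodes are their vertices, and $d(\beta)$
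is the number of nodes. So~\eqref{treecomplex} is the non-symmetric version
of~\eqref{classical}.

For the $2$-tree $T$ in~\eqref{bad} there are three bracketings, and~\eqref{treecomplex}
becomes
\[
{\uparrow}^2\big(P(S)\ot P(F_1)\ot P(F_2)\big)^{\oplus2}
\xrightarrow{\ (\pm\mu_f,\,\pm\mu_{f'})\ }{\uparrow}P(T).
\]
Each of the two bracketings on the left has three nodes, but $d(\beta)=2$. The two edges
which cannot be contracted separately are contracted in a single step, and together they
count as one degree.
\end{example}

\appendix
\section{Differential graded operads}

The shuffle product is a lax symmetric monoidal structure on the normalization functor
$N$. So $N$ sends connected simplicial operads to connected dg operads. The following
statement is an analog of the comparison of monoids in~\cite{SS}. In our situation it
follows quickly from Section~\ref{s:homology}.

\begin{proposition}\label{doldkan}
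For each weighted operadic category, $N$ is a part of an equivalence between the
homotopy theories of connected simplicial operads and of connected non-negatively graded
dg operads.
\end{proposition}

\begin{proof}
The functor $N$ preserves and reflects weak equivalences. It also preserves limits and
filtered colimits. Both categories are locally presentable, so $N$ has a left adjoint
$\Lambda$. Let $\Gamma$ be the Dold--Kan inverse of $N$. Comparing right adjoints, we see that
$\Lambda\Free\cong\Free\Gamma$ and, since $N(I\oplus M)=I\oplus NM$, that
$\Ind\Lambda\cong\Gamma\Ind$.

The small object argument provides, for each connected dg operad $P$, a natural weak
equivalence $R\to P$ in which $R$ is built from $I$ by attaching generators at nontrivial
objects. Then $R$ is quasi-free. The operad $\Lambda R$ is built by pushouts along the
images under $\Free$ of injections of simplicial collections, so it is quasi-free too.
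Consider the composite
\[
LB(R)\longrightarrow LB(N\Lambda R)\longrightarrow LB(\Lambda R)\longrightarrow
{\uparrow}N\Ind\Lambda R\cong{\uparrow}\Ind R .
\]
The second map is given by the shuffle product, and it is a homology isomorphism by
the Eilenberg--Zilber theorem. The third map and the whole composite are the projections
of Proposition~\ref{quillen}. Hence the first map is a homology isomorphism, and the
unit $R\to N\Lambda R$ is a weak equivalence by Proposition~\ref{whitehead}.

The zigzag $P\leftarrow R\to N\Lambda R$ now shows that the functor $P\mapsto\Lambda R$ preserves
weak equivalences. If $P=NP'$, then $\Lambda R\to P'$ is a weak equivalence, because the
composite $R\to N\Lambda R\to NP'$ is one. So $P\mapsto\Lambda R$ is a homotopy inverse of $N$.
\end{proof}

\end{document}
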